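\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\Mar}{\mathfrak M}
\newcommand{\Sch}{\mathcal S}
\newcommand{\HL}{M_{HL}}

\title{Maximal operators and Extrapolation for bilinear Marcinkiewicz multipliers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize We study which symbols satisfying the Marcinkiewicz condition are bilinear multipliers, and for which exponents. We prove that such a symbol is a multiplier, uniformly under the dilations which preserve the condition, if and only if two linear maximal operators are bounded on $L^2$. The estimates then hold in the open local $L^2$ triangle, and this triangle is optimal. For a single operator, one strong continuity implies estimates on an explicit and optimal polygon of exponents, up to a power of $\log^*$ of the number of scales. It implies neither all the other continuities nor the one from $H^1\times H^1$ into $L^{1/2}$, which answers a question of F.~Bernicot. The main tool is a G{\aa}rding inequality valid at all scales at once.

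\vspace{0.1in}\noindent {\bf Key words}: bilinear operators, Marcinkiewicz multipliers, maximal operators, Hardy spaces, extrapolation.
\end{abstract}

\tableofcontents

\section{Introduction.}

Bilinear Fourier multipliers have been studied since the work of R.~Coifman and Y.~Meyer in the 1970s. A bounded function $\sigma$ on $\R^n\times\R^n$ defines, on Schwartz functions, the operator
$$T_\sigma(f,g)(x):=(2\pi)^{-2n}\iint e^{ix\cdot(\xi+\eta)}\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi\,d\eta .$$
We label the H\"older exponents by $\theta=(\theta_1,\theta_2)\in(0,1)^2$ and put
$$p_1=1/\theta_1,\qquad p_2=1/\theta_2,\qquad 1/p=\theta_1+\theta_2,\qquad \theta_3=1-1/p .$$
The norm from $L^{p_1}\times L^{p_2}$ into $L^p$ is written $\|T_\sigma\|_\theta$. It is finite for every $\theta$ when $\sigma$ satisfies the Mikhlin condition on $\R^{2n}$ (see \cite{CM,KS,GT}). More generally, a bilinear Calder\'on--Zygmund operator with one strong continuity has all of them. In \cite{B}, F.~Bernicot extended this principle by means of abstract Hardy spaces, real interpolation and an estimate from $H^1\times H^1$ into $L^{1/2}$.

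\medskip
The first natural class beyond this theory is the class $\Mar$ of Marcinkiewicz symbols. These are smooth for $\xi\ne0$, $\eta\ne0$ and satisfy
\begin{equation}\label{marc}
|\partial_\xi^\alpha\partial_\eta^\beta\sigma(\xi,\eta)|\le C_{\alpha\beta}\,|\xi|^{-|\alpha|}|\eta|^{-|\beta|}\qquad\text{for all }\alpha,\beta .
\end{equation}
L.~Grafakos and N.~Kalton \cite{GK} discovered that (\ref{marc}) does not imply any continuity. They settled the case of the model operators $\sum a_{jk}\Delta_jf\,\Delta_kg$. There, boundedness does not depend on the exponents and is equivalent to maximal inequalities for martingale transforms. They expand a general symbol into such models, which leads to a sufficient condition bearing also on the derivatives of $\sigma$. In Section 5.4 of \cite{B}, the independence of the exponents is quoted for every symbol of $\Mar$, and the question is raised whether one strong continuity gives the off-diagonal estimates that lead to $H^1\times H^1\to L^{1/2}$.

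\medskip
We show that general symbols behave differently from the models, and we describe their behaviour. Consider the maximal operators
$$\sup_{\xi\ne0}|\sigma(\xi,D)g|\qquad\text{and}\qquad\sup_{\eta\ne0}|\sigma(D,\eta)f|,$$
which involve no derivative of $\sigma$, and the local $L^2$ triangle
$$\mathcal T:=\{\theta:\ \theta_1,\theta_2,\theta_3<1/2\}.$$
\begin{itemize}
\item Condition (\ref{marc}) is invariant under $\sigma\mapsto\sigma(t\xi,\eta)$. These dilates are uniformly bounded at one $\theta$ if and only if the two maximal operators are bounded on $L^2$, and then they are uniformly bounded at every $\theta\in\mathcal T$ (Theorem \ref{thm:main}).
\item If a single $T_\sigma$ is bounded at $\theta$, then it is bounded on an explicit polygon $P(\theta)\supset\mathcal T$, up to a factor $(\log^*N)^2$ for frequencies between $1/N$ and $N$ (Theorem \ref{thm:polygon}). Here $\log^*N$ is the number of iterations of $\log_2$ needed to bring $N$ down to $1$.
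\item The triangle and the polygons are optimal, and the estimate on $H^1\times H^1$ may fail (Theorem \ref{thm:ex}). So the question of \cite{B} has a negative answer.
\item For a single operator, the maximal condition (in its triangular form) is necessary up to a factor $\log^*N$, and a factor $(\log^*N)^{1/2}$ really occurs (Corollary \ref{cor:conv} and Theorem \ref{thm:tower}).
\end{itemize}
Two points are left open. We do not treat the boundary of $\mathcal T$, and we do not know whether the factor $(\log^*N)^2$ can be removed from Theorem \ref{thm:polygon}.

\medskip
The main difficulty is to bound $T_\sigma(\cdot,g)$ on $L^2$ by the size of its symbol $\sigma(\xi,D)g(x)$, although the derivatives of this symbol in $\xi$ are not under control. We do this by coupling the spectrograms of a function at all scales in a single Markov chain. Chains of quantum marginals were glued in a related way, in another context, by S.~M.~Roy and V.~Singh \cite{RS} (see also \cite{AMRS}). From \cite{GK} we take the splitting into two triangular parts, the idea of comparing them with maximal operators, and the mechanism by which one function selects signs for the other in our examples.

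Section \ref{sec:def} gives the definitions and Section \ref{sec:char} the characterization. Section \ref{sec:one} draws the consequences of one strong continuity. The examples are in Section \ref{sec:ex}.

\section{Definitions and properties of Marcinkiewicz symbols.}\label{sec:def}

Implicit constants may depend on $n$, on the exponents and on finitely many of the $C_{\alpha\beta}$. We write $\HL$ for the uncentered Hardy--Littlewood operator, $M_{HL,s}g=(\HL|g|^s)^{1/s}$, and $\|m\|_{\mathcal M_r}$ for the norm of $m(D)$ on $L^r$. Let $\Sch_N$ be the set of Schwartz functions with spectrum in $\{1/N\le|\xi|\le N\}$, $N\ge2$. By Fatou's lemma, it is enough to prove our estimates on $\Sch_0:=\bigcup_N\Sch_N$.

Fix a smooth radial function $0\le\phi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put
$$\phi_k=\phi(2^{-k}\cdot),\quad \psi_k=\phi_k-\phi_{k-1},\quad S_k=\phi_k(D),\quad \Delta_k=\psi_k(D),\quad \widetilde\Delta_k=\sum_{|l-k|\le3}\Delta_l .$$

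\begin{df}
For $\sigma\in\Mar$ we set $\tilde\sigma(\xi,\eta):=\sigma(\eta,\xi)$,
$$\sigma_+(\xi,\eta):=\sigma(\xi,\eta)\sum_j\psi_j(\xi)\phi_{j-10}(\eta),\qquad M_\sigma g(x):=\sup_{\xi\neq0}|\sigma(\xi,D)g(x)| ,$$
and $\tilde\sigma_+:=(\tilde\sigma)_+$. Once $g$ is given, we write
$$d_k(x,\xi):=\sigma(\xi,D)\Delta_kg(x),\qquad \tau_k(x,\xi):=\sigma(\xi,D)S_kg(x).$$
\end{df}

We have
\begin{equation}\label{split}
T_\sigma(f,g)=T_{\sigma_+}(f,g)+T_{\tilde\sigma_+}(g,f)+T_{\sigma_0}(f,g),
\end{equation}
where $\sigma_0\in\Mar$ is supported in a region $|\xi|\simeq|\eta|$. Since $\tau_k(\cdot,\xi)=S_k\,\sigma(\xi,D)g$, we also have
\begin{equation}\label{cotlar}
M_{\sigma_+}g\le\sup_{k,\xi}|\tau_k(\cdot,\xi)|\lesssim \HL(M_\sigma g).
\end{equation}

\begin{lem}\label{lem:point}
For $|x-y|\lesssim2^{-k}$, the functions $e(x,\xi)=d_k(x,\xi)$ and $e(x,\xi)=\tau_k(x,\xi)-\tau_k(y,\xi)$ satisfy
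\begin{equation}\label{point}
|\partial_x^\alpha\partial_\xi^\beta e(x,\xi)|\lesssim2^{k|\alpha|}|\xi|^{-|\beta|}\HL g(y)\qquad\text{for all }\alpha,\beta.
\end{equation}
\end{lem}

\begin{proof}
The kernel $h$ of $\partial^\beta_\xi\sigma(\xi,D)\Delta_k$ satisfies, for every $A$,
\begin{equation}\label{kernel}
|\partial^\alpha h(z)|\lesssim|\xi|^{-|\beta|}2^{k(n+|\alpha|)}(1+2^k|z|)^{-A}.
\end{equation}
This gives (\ref{point}) for $d_k$. When $|\alpha|\ge1$, the bounds for the $d_l$ can be summed over $l\le k$. The case $\alpha=0$ follows from the mean value theorem.
\end{proof}

We will use the following classical results.

\begin{prop}\label{prop:known}
$1)$ If $\sigma\in\Mar$ is supported where $|\xi|\simeq|\eta|$, then $\|T_\sigma\|_\theta\lesssim1$ for every $\theta$ \textup{(\cite{CM,KS,GT})}.

\noindent $2)$ If finitely many Schwartz functions $F_j$ have their spectra in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$, then $\|\sum F_j\|_q\lesssim\|(\sum|F_j|^2)^{1/2}\|_q$ for $0<q<\infty$ \textup{(\cite{Tr})}.

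\noindent $3)$ Let $m$ take its values in a Banach space $X$, with $\|\partial^\beta m(\eta)\|_X\lesssim|\eta|^{-|\beta|}$ for all $\beta$. If $g\mapsto\|m(D)g\|_X$ is of weak type $(q,q)$ with constant $A$ for one $q\in(1,\infty)$, then it is bounded on $L^s$ for all $s\in(1,\infty)$, with norm $\lesssim1+A$ \textup{(\cite{GR}, Chapter V)}.
\end{prop}

By $3)$, applied with $X=\ell^\infty$ to finite sets of $\xi$, the boundedness of $M_\sigma$ on $L^q$ does not depend on $q\in(1,\infty)$.

\section{Characterization by maximal operators.}\label{sec:char}

\subsection{Preliminaries about pseudodifferential operators.}

We write $a(x,D)f(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}a(x,\xi)\widehat f(\xi)\,d\xi$. The Calder\'on--Vaillancourt theorem bounds the norm of $a(x,D)$ on $L^2$ by the sup norms of finitely many derivatives of $a$. In the next statement, the derivatives in $\xi$ of the sum may be as large as $K$, but the estimate does not depend on $K$.

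\begin{prop}\label{prop:garding}
There are $N_0$ and $C$, depending only on $n$, with the following property. If $a_1,\dots,a_K$ are smooth on $\R^{2n}$ and
$$|\partial_x^\alpha\partial_\xi^\beta a_k|\le2^{-k|\alpha|}\qquad\text{for }|\alpha|+|\beta|\le N_0,$$
then $a=\sum_ka_k$ satisfies
$$\|a(x,D)\|_{L^2\to L^2}\le2\|a\|_\infty+C .$$
\end{prop}

\begin{proof}
The norm of an operator is at most twice its numerical radius. So we fix a Schwartz function $f$ with $\|f\|_2=1$ and estimate $\langle a(x,D)f,f\rangle$. For $s>0$ let $\varphi_s(y)=(\pi s)^{-n/4}e^{-|y|^2/2s}$, and let
$$\mu_s(x,\xi):=(2\pi)^{-n}\Big|\int f(y)\varphi_s(y-x)e^{-iy\cdot\xi}\,dy\Big|^2$$
be the spectrogram of $f$. It is a probability density on $\R^{2n}$.

\medskip\noindent $1-)$ \emph{One scale.} We claim that
\begin{equation}\label{onescale}
\Big|\langle a_k(x,D)f,f\rangle-\int a_k\,d\mu_{2^k}\Big|\lesssim2^{-k/2}.
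\end{equation}
A unitary dilation replaces $\mu_{2^k}$ by $\mu_1$ and $a_k$ by $b(x,\xi)=a_k(2^{k/2}x,2^{-k/2}\xi)$. The derivatives of $b$ of orders $1$ to $N_0$ are bounded by $2^{-k/2}$. Now
$$\int b\,d\mu_1=\langle(b*\rho)(x,D)f,f\rangle,\qquad \rho(x,\xi)=(2\pi)^{-n}\varphi_1(x)\widehat{\varphi_1}(\xi)e^{-ix\cdot\xi},$$
because $(2\pi)^n\rho$ is the symbol of the projection onto $\varphi_1$. The function $\rho$ is Schwartz and has integral $1$. Hence $b*\rho-b$ and its derivatives of order less than $N_0$ are $O(2^{-k/2})$, and the Calder\'on--Vaillancourt theorem gives (\ref{onescale}).

\medskip\noindent $2-)$ \emph{The coupling.} Let $\gamma_{u,v}$ be the centered Gaussian measure on $\R^{2n}$ with covariance $\frac u2I\oplus\frac v2I$. We have $\mu_s=W_f*\gamma_{s,1/s}$, where $W_f$ is the Wigner function of $f$ (see \cite{F}, Chapter 1). Therefore
$$\mu_s*\gamma_{s,0}=\mu_{2s}*\gamma_{0,1/(2s)} .$$
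In other words, a perturbation of $\mu_s$ in $x$ alone coincides with a perturbation of $\mu_{2s}$ in $\xi$ alone. Conditioning on this common value, we get random vectors $(X,\Xi)$ and $(X',\Xi')$, with laws $\mu_s$ and $\mu_{2s}$, such that
$$\E|X-X'|\lesssim s^{1/2},\qquad \E|\Xi-\Xi'|\lesssim s^{-1/2}.$$
We glue these couplings, for $s=2,4,\dots,2^{K-1}$, into a Markov chain $(X_k,\Xi_k)_{1\le k\le K}$ in which $(X_k,\Xi_k)$ has law $\mu_{2^k}$. Summing two geometric series, in opposite directions, we obtain
$$\E|X_k-X_1|\lesssim2^{k/2},\qquad\E|\Xi_k-\Xi_K|\lesssim2^{-k/2}.$$

\medskip\noindent $3-)$ \emph{Conclusion.} Since $|\nabla_xa_k|\lesssim2^{-k}$ and $|\nabla_\xi a_k|\lesssim1$, we have
$$\big|\E\,a_k(X_k,\Xi_k)-\E\,a_k(X_1,\Xi_K)\big|\lesssim2^{-k/2}.$$
The random point $(X_1,\Xi_K)$ is the same for all $k$. Adding these estimates and (\ref{onescale}), we find $\langle a(x,D)f,f\rangle=\E\,a(X_1,\Xi_K)+O(1)$.
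\end{proof}

\subsection{Continuities in the local $L^2$ triangle.}

\begin{thm}\label{thm:suff}
Let $\sigma\in\Mar$. For every $\theta\in\mathcal T$,
$$\|T_\sigma\|_\theta\lesssim1+\|M_{\sigma_+}\|_{L^2\to L^2}+\|M_{\tilde\sigma_+}\|_{L^2\to L^2}.$$
\end{thm}

\begin{proof}
By (\ref{split}) and by symmetry, it suffices to treat $\sigma_+$. Changing the notation, we assume that $\sigma$ is supported in $\{|\eta|\le2^{-8}|\xi|\}$, and we put $A=1+\|M_\sigma\|_{L^2\to L^2}$. The first two steps use only that the support lies in $\{|\eta|\le2^{-7}|\xi|\}$.

\medskip\noindent $1-)$ \emph{Stopping the symbol.} Let $f,g\in\Sch_0$ and $G=\HL(M_\sigma g)+\HL g$, so that $\|G\|_q\lesssim A\|g\|_q$ for $1<q<\infty$. For $\lambda>0$, let $F$ be the closed set $\{G\le\lambda\}$. Choose functions $0\le\chi_k\le1$, equal to $1$ where $d(x,F)\le2^{-k}$ and to $0$ where $d(x,F)\ge2^{2-k}$, with $|\partial^\alpha\chi_k|\lesssim2^{k|\alpha|}$. Define
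$$\tau'(x,\xi):=\sum_k\chi_k(x)d_k(x,\xi).$$
This is a finite sum, and it equals $\sigma(\xi,D)g(x)$ for $x\in F$. By Lemma \ref{lem:point},
\begin{equation}\label{stopped}
|\partial_x^\alpha\partial_\xi^\beta(\chi_kd_k)|\lesssim\lambda\,2^{k|\alpha|}|\xi|^{-|\beta|}.
\end{equation}
Moreover $|\tau'|\lesssim\lambda$ everywhere. On $F$ this follows from (\ref{cotlar}). If $2^{-l-1}<d(x,F)\le2^{-l}$ and $y\in F$ is a nearest point, then (\ref{stopped}), Lemma \ref{lem:point} and (\ref{cotlar}) give
$$\tau'(x,\xi)=\tau_l(x,\xi)+O(\lambda)=\tau_l(y,\xi)+O(\lambda)=O(\lambda).$$
Only the indices $k\le j-5$ contribute to $\psi_j(\xi)\tau'(x,\xi)$. After the change of variables $(x,\xi)\mapsto(2^{-j}x,2^j\xi)$, Proposition \ref{prop:garding} applies with the index $j-k$. It gives $\|\tau'(x,D)\Delta_jf\|_2\lesssim\lambda\|\widetilde\Delta_jf\|_2$.

\medskip\noindent $2-)$ \emph{The side $\theta_1=1/2$.} Let $\Sigma=(\sum_j|T_\sigma(\Delta_jf,g)|^2)^{1/2}$. On $F$ we have $T_\sigma(\Delta_jf,g)=\tau'(x,D)\Delta_jf$. Hence, for $s>0$,
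$$|\{\Sigma>s\}|\lesssim\lambda^{-q}\|G\|_q^q+\lambda^2s^{-2}\|f\|_2^2 .$$
Optimizing in $\lambda$ gives $\|\Sigma\|_{r,\infty}\lesssim A\|f\|_2\|g\|_q$, where $1/r=1/2+1/q$. Take $q>2$, so that $r>1$. The function $T_\sigma(\Delta_jf,g)$ has its spectrum in $\{2^{j-2}\le|\xi|\le2^{j+2}\}$. The Littlewood--Paley inequality in $L^{r',1}$ then yields
\begin{equation}\label{side}
\Big|\int T_\sigma(f,g)\,h\Big|\le\int\Sigma\,\Big(\sum_j|\widetilde\Delta_jh|^2\Big)^{1/2}\lesssim A\,\|f\|_2\|g\|_q\|h\|_{r',1}.
\end{equation}

\medskip\noindent $3-)$ \emph{The side $\theta_3=1/2$.} We have $\int T_\sigma(f,g)h=\int T_{\sigma^*}(h,g)f$, where $\sigma^*(\xi,\eta)=\sigma(-\xi-\eta,\eta)$. This symbol belongs to $\Mar$ and is supported in $\{|\eta|\le2^{-7}|\xi|\}$. The difference $e=\sigma^*(\xi,\eta)-\sigma(-\xi,\eta)$ vanishes for $|\eta|\ge|\xi|$ and satisfies $|\partial_\eta^\beta e|\lesssim|\xi|^{-1}|\eta|^{1-|\beta|}$. Its dyadic pieces in $\eta$ are thus summable, and $M_{\sigma^*}g\le M_\sigma g+C\HL g$. So (\ref{side}) also holds with $f$ and $h$ exchanged.

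\medskip
We have obtained restricted weak type estimates on two open sides of $\mathcal T$. By the multilinear Marcinkiewicz theorem \cite{GLLZ}, such estimates at three non-collinear points give strong estimates inside the triangle which they span. These triangles cover $\mathcal T$.
\end{proof}

We can now prove the characterization. Put $\sigma^t(\xi,\eta):=\sigma(t\xi,\eta)$ for $t>0$.

\begin{thm}\label{thm:main}
For $\sigma\in\Mar$, the following properties are equivalent.

\noindent $1)$ There is $\theta\in(0,1)^2$ such that $\sup_{t>0}\|T_{\sigma^t}\|_\theta<\infty$.

\noindent $2)$ The operators $M_\sigma$ and $M_{\tilde\sigma}$ are bounded on $L^2$.

\noindent $3)$ For every $\theta\in\mathcal T$, we have $\sup_{t>0}\|T_{\sigma^t}\|_\theta<\infty$.
\end{thm}

\begin{proof}
The constants $C_{\alpha\beta}$ and the norms of the two maximal operators are the same for all the $\sigma^t$. So $2)$ implies $3)$, by (\ref{cotlar}) and Theorem \ref{thm:suff}. Clearly $3)$ implies $1)$.

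Assume $1)$ and call $K$ the supremum. Take finitely many points $\xi_l\ne0$ and functions $u_l\in C_c^\infty$ with disjoint supports, and put $f_t=\sum_le^{ix\cdot\xi_l/t}u_l$. By dominated convergence, $|T_{\sigma^t}(f_t,g)|$ tends pointwise to $\sum_l|u_l|\,|\sigma(\xi_l,D)g|$ as $t\to0$. Fatou's lemma gives
$$\Big\|\sum_l|u_l|\,|\sigma(\xi_l,D)g|\Big\|_p\le K\Big\|\sum_l|u_l|\Big\|_{p_1}\|g\|_{p_2}.$$
By approximation we may take $u_l=u{\bf 1}_{E_l}$, where $u\in L^{p_1}$ and the disjoint sets $E_l$ record which $|\sigma(\xi_l,D)g|$ is the largest. The converse of H\"older's inequality then gives $\|M_\sigma g\|_{p_2}\le K\|g\|_{p_2}$. So $M_\sigma$ is bounded on $L^2$. The symbols $\sigma(\xi,t\eta)$ and $\sigma^{1/t}$ have the same multiplier norm, so the same argument applies to $M_{\tilde\sigma}$.
\end{proof}

\begin{rem}
Let $n=1$ and $\sigma=m(\eta/\xi)$, where $m$ is a Mikhlin symbol. Then $M_\sigma g=\sup_{t\ne0}|m(tD)g|$, the type of maximal operator studied in \cite{CGHS,GHS}. Uniform bilinear estimates for the dilates of $\sigma$ are therefore equivalent to the linear maximal estimates for $m(s)$ and $m(1/s)$.
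\end{rem}

\section{Consequences of one strong continuity.}\label{sec:one}

We now consider a single operator, with no information on its dilates.

\subsection{The linear theory.}

\begin{df}
Fix $\kappa\in C_c^\infty(B(0,1))$ equal to $1$ on $B(0,1/2)$. For a bounded symbol $m$ with kernel $\check m$, we denote by $m^{(k)}$ the symbol with kernel $\kappa(2^ku)\check m(u)$.
\end{df}

Since $m^{(k)}$ is the convolution of $m$ with an integrable function, we have
\begin{equation}\label{trunc}
\|m^{(k)}\|_{\mathcal M_r}\lesssim\|m\|_{\mathcal M_r},\qquad\text{and}\qquad (m^{(l)})^{(k)}=m^{(k)}\quad\text{for }l<k.
\end{equation}
The first lemma is a local form of Stein's principle \cite{St}.

\begin{lem}\label{lem:stein}
Let $\theta\in(0,1)^2$ and $B=B(0,2)$. Assume that $m$ is bounded and that $\|m(D)f\|_{L^p(B)}\le\|f\|_{p_1}$ for all $f\in C_c^\infty(B)$. Then $\|m^{(0)}\|_{\mathcal M_r}\lesssim1$ if $r=2$ or if $1/2<1/r<\max(\theta_1,\theta_3)$.
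\end{lem}

\begin{proof}
For $x,y\in B$, expand $\kappa(x-y)$ in a Fourier series of period $10$. The coefficients decay rapidly and the hypothesis is invariant under modulations. So $U=m^{(0)}(D)$ satisfies the hypothesis too, up to a constant. Its kernel is supported in the unit ball. A partition of unity then gives
$$\|UF\|_{L^p([0,2\pi]^n)}\lesssim\|F\|_{L^{p_1}([-3,2\pi+3]^n)}$$
for all smooth $F$. Taking plane waves, we get $\|m^{(0)}\|_\infty\lesssim1$, which is the case $r=2$. Taking periodic functions, we see that $U$ maps $L^{p_1}(\TT^n)$ into $L^p(\TT^n)$.

Suppose that $p_1<2$. Let $E=\{|UF|>\lambda\}\subset\TT^n$ have normalized measure $\delta>0$. There are $J\simeq1/\delta$ translates $E+y_l$ which cover half of $\TT^n$. Apply $U$ to $\sum_l\pm F(\cdot-y_l)$ with random signs. Khintchine's inequality gives $\lambda\lesssim J^{1/p_1}\|F\|_{p_1}$. Thus $U$ is of weak type $(p_1,p_1)$ on $\TT^n$, and so it is bounded on $L^r(\TT^n)$ for $p_1<r\le2$.

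If $p>2$, the transpose of $U$ maps $L^{p'}(\TT^n)$ into $L^{p_1'}(\TT^n)$, and the same argument gives the range $p'<r\le2$. Finally, bounds on $\TT^n$ pass to $\R^n$ because the kernel is supported in the unit ball.
\end{proof}

For the second lemma, let $(\ell_m)$ be an increasing sequence of integers. We write $\mathcal D_m$ for the dyadic cubes of side $2^{-\ell_m}$, $\E_m$ for the corresponding conditional expectation, and $P_m$ for the convolution with $2^{n\ell_m}(1+2^{\ell_m}|x|)^{-n-1}$.

\begin{lem}\label{lem:ros}
Let $1/q=1/q_1+1/q_2$ with $2\le q_1<\infty$ and $1<q_2\le\infty$. Let $c_m,Z_m,F_m$ be finitely many nonnegative functions. Assume that $c_m$ is $\mathcal D_m$-measurable, that $Z_m$ is $\mathcal D_{m+2}$-measurable, and that $\E_m(Z_m^s)\le P_m(F_m^s)$ for $s=2$ and for $s=\max(2,q)$. Then
$$\Big\|\Big(\sum_mc_m^2Z_m^2\Big)^{1/2}\Big\|_q\lesssim\big\|\sup_mc_m\big\|_{q_2}\Big\|\Big(\sum_mF_m^2\Big)^{1/2}\Big\|_{q_1}.$$
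\end{lem}

\begin{proof}
We treat even and odd $m$ separately. For nonnegative $\mathcal D_{m+2}$-measurable functions $Y_m$, Burkholder's inequalities (\cite{Bu}, Sections 20 and 21) read
$$\Big\|\sum Y_m\Big\|_t\lesssim\Big\|\sum\E_mY_m\Big\|_t+{\bf 1}_{t>1}\Big(\sum\|Y_m\|_t^t\Big)^{1/t},\qquad0<t<\infty.$$
Take $Y_m=c_m^2Z_m^2$ and $t=q/2$. By H\"older's inequality, the left-hand side of the lemma is bounded by $\|\sup c_m\|_{q_2}$ times
$$\Big\|\sum P_m(F_m^2)\Big\|_{q_1/2}^{1/2}+{\bf 1}_{q>2}\Big\|\sum P_m(F_m^q)\Big\|_{q_1/q}^{1/q}.$$
By duality with the maximal theorem, $\|\sum P_mY_m\|_t\lesssim\|\sum Y_m\|_t$ for all $Y_m\ge0$ and $1\le t<\infty$. We conclude with the embedding $\ell^2\subset\ell^q$ for $q>2$.
\end{proof}

\subsection{The bilinear theory.}

The link between different exponents is a maximal operator with values in linear multipliers.

\begin{df}
For $\sigma\in\Mar$ and $1<r\le2$, we set
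$$\mathcal B_rg(x):=\sup_{k\in\Z}\big\|\tau_k(x,\cdot)^{(k)}\big\|_{\mathcal M_r}.$$
\end{df}

\begin{prop}\label{prop:nec}
Assume that $K=\|T_\sigma\|_\theta<\infty$. If $r=2$ or $1/2<1/r<\max(\theta_1,\theta_3)$, then $\mathcal B_r$ is bounded on $L^q$ for all $1<q<\infty$, with norm $\lesssim1+K$.
\end{prop}

\begin{proof}
We localize in the manner of A.~Lerner \cite{Le}. For an open ball $B$, let $\nu(B)$ be the supremum of $|B|^{-1/p}\|T_\sigma(f,g)\|_{L^p(B)}$ over all $f\in C_c^\infty(B)$ with $\|f\|_{p_1}\le|B|^{1/p_1}$. Put $\mathcal Ng(x)=\sup_{B\ni x}\nu(B)$.

Let $B_l$ be finitely many disjoint balls with $\nu(B_l)>\lambda$, and let $f_l$ be corresponding functions. Apply $T_\sigma(\cdot,g)$ to $\sum\pm f_l$ with random signs. Khintchine's inequality gives
$$\lambda\Big(\sum|B_l|\Big)^{1/p}\lesssim K\Big(\sum|B_l|\Big)^{1/p_1}\|g\|_{p_2}.$$
By Vitali's lemma, $\mathcal N$ is of weak type $(p_2,p_2)$ with constant $\lesssim K$.

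Now fix $x_0$ and $k$, and let $B=B(x_0,2^{1-k})$. Take $\chi\in C_c^\infty(3B)$ with $0\le\chi\le1$ and $\chi=1$ on $2B$, and put $g'=(1-\chi)g$. Then
\begin{align*}
e(x,\xi)&:=\sigma(\xi,D)g'(x)-\tau_k(x_0,\xi)\\
&=\big[\tau_k(x,\xi)-\tau_k(x_0,\xi)\big]-\sigma(\xi,D)S_k(\chi g)(x)+\sum_{l>k}\sigma(\xi,D)\Delta_lg'(x).
\end{align*}
For $x\in B$, each of the three terms satisfies (\ref{point}) with $y=x_0$. For the first one this is Lemma \ref{lem:point}. For the other two it follows from (\ref{kernel}), since $\|\chi g\|_1\lesssim|B|\,\HL g(x_0)$ and $g'=0$ on $2B$.

By the Sobolev inequality, for $x\in B$,
$$|e(x,D)f(x)|\lesssim\sum_{|\alpha|\le n}\frac{2^{-k|\alpha|}}{|B|}\int_B|\partial_y^\alpha e(y,D)f(x)|\,dy .$$
So Mikhlin's theorem gives $\|e(x,D)f\|_{L^{p_1}(B)}\lesssim\HL g(x_0)\|f\|_{p_1}$. We also have
$$\tau_k(x_0,D)f=T_\sigma(f,g)-T_\sigma(f,\chi g)-e(x,D)f .$$
Since $p<p_1$, we deduce that for $f\in C_c^\infty(B)$,
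$$|B|^{-1/p}\|\tau_k(x_0,D)f\|_{L^p(B)}\lesssim\big[\mathcal Ng(x_0)+(1+K)M_{HL,p_2}g(x_0)\big]\,|B|^{-1/p_1}\|f\|_{p_1}.$$
We rescale and apply Lemma \ref{lem:stein}. This gives $\mathcal B_rg\lesssim\mathcal Ng+(1+K)M_{HL,p_2}g$, so $\mathcal B_r$ is of weak type $(p_2,p_2)$.

Finally, $\mathcal B_rg$ is the norm in $\ell^\infty(\mathcal M_r)$ of a multiplier applied to $g$, with symbol
$$\eta\mapsto\big(\phi_k(\eta)\,\sigma(\cdot,\eta)^{(k)}\big)_k .$$
By Mikhlin's theorem in $\xi$ and (\ref{trunc}), this symbol satisfies the hypothesis of Proposition \ref{prop:known}, $3)$, uniformly over finite sets of $k$.
\end{proof}

For the converse, we cut $\sigma_+$ into blocks whose widths grow like a tower. Put
$$L_1=16,\qquad L_{i+1}=2^{L_i},\qquad k_i(j):=L_i\lfloor j/L_i\rfloor-L_i,$$
so that $j-2L_i<k_i(j)\le j-L_i$. For $i\ge1$ define
$$T^i(f,g):=\sum_jT_\sigma\big(\Delta_jf,(S_{k_i(j)}-S_{k_{i+1}(j)})g\big).$$
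On $\Sch_0$ we have $T_{\sigma_+}=T^0+\sum_{i\ge1}T^i$, where $T^0$ is covered by Proposition \ref{prop:known}, $1)$.

\begin{prop}\label{prop:block}
Let $1<r\le2$ and let $\theta\in(0,1)^2$ satisfy $\theta_1\le1/r$ and $\theta_3\le1/r$. Then, uniformly in $i\ge1$,
$$\|T^i\|_\theta\lesssim1+\|\mathcal B_r\|_{L^{p_2}\to L^{p_2}} .$$
\end{prop}

\begin{proof}
Let $L=L_i$, and let $T_j$ be the term of index $j$ in $T^i(f,g)$. By Proposition \ref{prop:known}, $2)$, it is enough to estimate $\|(\sum|T_j|^2)^{1/2}\|_p$. Put $G=\mathcal B_rg+\HL g$ and $\ell_m=(m-1)L$. On the window $J_m=[mL,(m+1)L)$, the integers $k=k_i(j)=\ell_m$ and $k'=k_{i+1}(j)$ do not depend on $j$, and $0<k-k'<2^{L+1}$.

\medskip\noindent $1-)$ \emph{Freezing the symbol.} Write $b_y(\xi)=\tau_k(y,\xi)-\tau_{k'}(y,\xi)$, so that $T_j(x)=b_x(D)\Delta_jf(x)$ for $j\in J_m$. Let $x,y$ belong to the same cube $Q\in\mathcal D_m$. By Lemma \ref{lem:point},
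$$|(b_x-b_y)(D)\Delta_jf(x)|\lesssim\HL g(x)\,\HL\Delta_jf(x).$$
By the same lemma, $b_y$ is a Mikhlin symbol with constants $\lesssim2^L\HL g(x)$. Hence the kernel $R$ of $b_y-b_y^{(k)}$ satisfies
\begin{equation}\label{tail}
|\nabla^2R(u)|\lesssim2^L\HL g(x)\,(2^{-k}+|u|)^{-n-2}.
\end{equation}
Write $\Delta_jf$ as the Laplacian of a function bounded by $C2^{-2j}\HL\Delta_jf$, and integrate by parts. Since $2^L2^{2(k-j)}\le1$, we get
$$|R*\Delta_jf(x)|\lesssim\HL g(x)\,\HL\HL\Delta_jf(x).$$
Both errors are acceptable, by the H\"older, Fefferman--Stein and Littlewood--Paley inequalities.

By (\ref{trunc}), $\|b_y^{(k)}\|_{\mathcal M_r}\lesssim\mathcal B_rg(y)$. Choose $y\in Q$ with $G(y)\le2\inf_QG$, and write $b^{(k)}_y(D)=c_QU_Q$. Here $0\le c_Q\lesssim\inf_QG$, and $U_Q$ is a convolution operator with kernel supported in $B(0,2^{-\ell_m})$ and norm at most $1$ on $L^s$ for $r\le s\le r'$. Put
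$$c_m=\sum_{Q\in\mathcal D_m}c_Q{\bf 1}_Q,\qquad U_m=\sum_{Q\in\mathcal D_m}{\bf 1}_QU_Q,\qquad f_m=(\Delta_jf)_{j\in J_m}.$$
The function $f_m$ is $\ell^2$-valued and $S_{\ell_{m+2}}f_m=f_m$. It remains to show that
\begin{equation}\label{goal}
\Big\|\Big(\sum_mc_m^2|U_mf_m|^2\Big)^{1/2}\Big\|_p\lesssim\|G\|_{p_2}\Big\|\Big(\sum_m|f_m|^2\Big)^{1/2}\Big\|_{p_1}.
\end{equation}

\medskip\noindent $2-)$ \emph{A local estimate.} Let $V$ be $U_Q$ or $U_m^*$, and let $r\le s\le r'$. The operator $V$ is bounded on $L^s(\ell^2)$, and it maps functions supported in $Q'\in\mathcal D_m$ to functions supported in $3Q'$. So it is also bounded for the weight $w_Q=(1+2^{\ell_m}d(\cdot,Q))^{-n-1}$. Since $P_{m+2}{\bf 1}_Q\lesssim w_Q$, Jensen's inequality gives, for $x\in Q$,
\begin{equation}\label{local}
\frac1{|Q|}\int_Q(P_{m+2}|Vh|)^s\lesssim\frac1{|Q|}\int|Vh|^sw_Q\lesssim P_m(|h|^s)(x).
\end{equation}
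Note also that the supremum of $|S_{\ell_{m+2}}F|$ over a cube of $\mathcal D_{m+2}$ is bounded by $CP_{m+2}|F|$ at each point of this cube.

\medskip\noindent $3-)$ \emph{The case $p_1\ge2$.} On each cube of $\mathcal D_{m+2}$, let $Z_m$ be the supremum of $|U_mf_m|$ over this cube. On $Q\in\mathcal D_m$ we have $U_mf_m=S_{\ell_{m+2}}U_Qf_m$. So (\ref{local}) gives $\E_m(Z_m^s)\lesssim P_m(|f_m|^s)$ for $2\le s\le r'$. The condition $\theta_3\le1/r$ means that $p\le r'$. Hence Lemma \ref{lem:ros} applies and gives (\ref{goal}).

\medskip\noindent $4-)$ \emph{The case $r\le p_1<2$.} By H\"older's inequality and duality, (\ref{goal}) follows from
$$\Big\|\Big(\sum_m|S_{\ell_{m+2}}U_m^*h_m|^2\Big)^{1/2}\Big\|_{p_1'}\lesssim\Big\|\Big(\sum_m|h_m|^2\Big)^{1/2}\Big\|_{p_1'},$$
where $2<p_1'\le r'$. This is obtained as in the previous step, using (\ref{local}) with $V=U_m^*$ and Lemma \ref{lem:ros} with $c_m=1$ and $q=q_1=p_1'$.
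\end{proof}

\begin{df}
For $\theta\in(0,1)^2$, put $a=\max(\theta_1,\theta_3,\frac12)$, $b=\max(\theta_2,\theta_3,\frac12)$ and
$$P(\theta):=\big\{\vartheta\in(0,1)^2:\ \vartheta_1<a,\ \vartheta_2<b,\ \vartheta_3<\min(a,b)\big\}.$$
\end{df}

\begin{thm}\label{thm:polygon}
Let $\sigma\in\Mar$ and assume that $\|T_\sigma\|_\theta<\infty$ for one $\theta\in(0,1)^2$. Let $\vartheta\in P(\theta)$ have exponents $q_1,q_2,q$. Then, for all $N\ge2$ and all $f,g\in\Sch_N$,
$$\|T_\sigma(f,g)\|_q\lesssim(1+\|T_\sigma\|_\theta)\,(\log^*N)^2\,\|f\|_{q_1}\|g\|_{q_2}.$$
\end{thm}

\begin{proof}
Define $r$ by $1/r=\max(\vartheta_1,\vartheta_3,\frac12)$. Either $r=2$ or $1/2<1/r<\max(\theta_1,\theta_3)$. Propositions \ref{prop:nec} and \ref{prop:block} then give $\|T^i\|_\vartheta\lesssim1+\|T_\sigma\|_\theta$ for all $i$. For $f,g\in\Sch_N$, the function $T^i(f,g)$ vanishes as soon as $L_i\ge2\log_2N+3$. So only $O(\log^*N)$ blocks remain. As $q>1/2$, summing them costs at most a factor $C(\log^*N)^2$. The term $T_{\tilde\sigma_+}$ in (\ref{split}) is treated in the same way, with $b$ in place of $a$.
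\end{proof}

For instance, the continuity $L^8\times L^8\to L^4$ gives $a=b=3/4$. Up to the factor $(\log^*N)^2$, it implies the continuities $L^s\times L^s\to L^{s/2}$ for $4/3<s<8$, including some with a target exponent below $1$.

\medskip
We also get an approximate converse to Theorem \ref{thm:suff}.

\begin{cor}\label{cor:conv}
If $\|T_\sigma\|_\theta<\infty$ for one $\theta$, then for all $g\in\Sch_N$,
$$\|M_{\sigma_+}g\|_2+\|M_{\tilde\sigma_+}g\|_2\lesssim(1+\|T_\sigma\|_\theta)\,\log^*N\,\|g\|_2 .$$
\end{cor}

\begin{proof}
We have $\sigma_+(\xi,D)g=\sum_j\psi_j(\xi)\tau_{j-10}(\cdot,\xi)$. For $|\xi|\simeq2^j$, write
$$\tau_{j-10}=(\tau_{j-10}-\tau_{k_1(j)})+\sum_{i\ge1}(\tau_{k_i(j)}-\tau_{k_{i+1}(j)}).$$
The first term is $O(\HL g)$. Each other term is a value $b_x(\xi)$, in the notation of the proof of Proposition \ref{prop:block}. It is $O(\mathcal B_2g+\HL g)$, because (\ref{tail}) gives $|\widehat R(\xi)|\lesssim\HL g(x)$.

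The intervals $(k_{i+1}(j),k_i(j)]$ are disjoint and have length at least $L_i$. So only $O(\log^*N)$ of them meet $[-\log_2N-1,\log_2N+1]$, and the other terms vanish. We conclude with Proposition \ref{prop:nec}. The argument for $\tilde\sigma_+$ is symmetric.
\end{proof}

\section{Examples.}\label{sec:ex}

We fix $\omega\in C_c^\infty(B(0,1/3))$ with $0\le\omega\le1$ and $\omega=1$ on $B(0,1/4)$. We also fix a Schwartz function $u\ge0$, with spectrum in $B(0,1/4)$, such that $u\ge1$ on $[-2\pi,2\pi]^n$. Put $Q_0=[0,2\pi]^n$ and $e_1=(1,0,\dots,0)$.

\subsection{Symbols with a prescribed range of exponents.}

\begin{thm}\label{thm:ex}
Let $1/2\le a,b<1$. There is $\sigma\in\Mar$ with the following properties.

\noindent $1)$ $T_\sigma$ is bounded at every $\theta\in(0,1)^2$ such that $\theta_1\le a$, $\theta_2\le b$ and $\theta_3\le\min(a,b)$.

\noindent $2)$ At any other $\theta$, the norm of $T_\sigma$ from $L^{p_1}\times L^{p_2}$ into $L^{p,\infty}$, restricted to $\Sch_N\times\Sch_N$, is at least $2^{c\log^*N}$ for some $c>0$ and all large $N$.

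\noindent $3)$ $T_\sigma$ is not bounded from $H^1\times H^1$ into $L^{1/2,\infty}$.

\noindent $4)$ $M_\sigma$ and $M_{\tilde\sigma}$ are bounded on $L^2$.
\end{thm}

\begin{proof}
$1-)$ \emph{The building block.} Let $R=2^\nu$. Let $r_l=\pm1$, for $l\in\{0,\dots,R-1\}^n$, be the tensor product of the Rudin--Shapiro signs. On $\TT^n$, the polynomial $\sum r_le^{il\cdot x}$ is bounded by $(2R)^{n/2}$, so its $L^s$ norm is $\simeq R^{n/2}$ for every $s>0$. The polynomial $\sum e^{il\cdot x}$ has $L^s$ norm $\simeq R^{n(1-1/s)}$ for $s>1$, and $L^1$ norm $O(\nu^n)$. Put
$$\zeta_l=4nRe_1+l,\qquad\mu(\xi)=\sum_lr_l\,\omega(\xi-\zeta_l).$$
The symbol $\mu$ is supported in $\{2nR\le|\xi|\le6nR\}$, and $|\partial^\alpha\mu|\lesssim R^{|\alpha|}|\xi|^{-|\alpha|}$.

Let $L=2^R$ and $\lambda_k=4^{k_0+k}$ for $1\le k\le L$, where $k_0\ge100$ is an integer chosen below. Put $W=16\lambda_L$. Cut $Q_0$ into $W^n$ cubes $Q$ of side $2\pi/W$, with corners $x_Q$. Attach to these cubes the distinct numbers $\Lambda_Q=4^iW^2$, $1\le i\le W^n$. Define
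$$\sigma_\nu(\xi,\eta):=L^{-1/2}\sum_Q\mu(\xi/\Lambda_Q)\sum_{k=1}^Le^{-i\lambda_ke_1\cdot x_Q}\,\omega(\eta/\lambda_k-e_1).$$
The terms have disjoint supports and $L^{-1/2}R^{|\alpha|}\le C_\alpha$. So the $\sigma_\nu$ satisfy (\ref{marc}) uniformly in $\nu$.

\medskip\noindent $2-)$ \emph{Upper bounds.} Let $g_k=\omega(D/\lambda_k-e_1)g$. The Cauchy--Schwarz inequality gives $M_{\sigma_\nu}g\le(\sum|g_k|^2)^{1/2}$. In $M_{\tilde\sigma_\nu}$ we bound the supremum over $k$ by an $\ell^2$ sum, which the factor $L^{-1/2}$ compensates. So both maximal operators have norm at most $1$ on $L^2$.

Let $r=1/a$, and let $C_\nu\ge1$ be the supremum of $\|\sum_Qc_Q\mu(\cdot/\Lambda_Q)\|_{\mathcal M_r}$ over $|c_Q|\le1$. By the Calder\'on--Torchinsky theorem \cite{CT}, we have $\|m\|_{\mathcal M_r}\lesssim\sup_j\|\psi_0\,m(2^j\cdot)\|_{C^s}$ whenever $s>n(1/r-1/2)$. Hence
$$C_\nu\le R^{n(a-1/2)+o(1)}.$$
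For the symbol $\sigma_\nu$, each $\tau_j(x,\cdot)$ is such a combination of the $\mu(\cdot/\Lambda_Q)$, with coefficients at most $(\sum_k|S_jg_k(x)|^2)^{1/2}$. Therefore
$$\mathcal B_rg\lesssim C_\nu\Big(\sum_k(\HL g_k)^2\Big)^{1/2}.$$
On the support of $\sigma_\nu$ we have $\log_2W\le\log_2(|\xi|/|\eta|)\lesssim W^n$. So $\sigma_\nu=(\sigma_\nu)_+$, and only a bounded number of the blocks $T^i$ are nonzero. Proposition \ref{prop:block} now gives
\begin{equation}\label{upper}
\|T_{\sigma_\nu}\|_\theta\lesssim C_\nu\qquad\text{if }\theta_1\le a\text{ and }\theta_3\le a.
\end{equation}

\medskip\noindent $3-)$ \emph{Lower bounds.} Given $\Phi=\sum b_le^{i\zeta_l\cdot x}$, let $\Phi'=\sum r_lb_le^{i\zeta_l\cdot x}$, and put
$$g=u(x)\sum_{k=1}^Le^{i\lambda_kx_1},\qquad f_Q=u(W(x-x_Q))\,\Phi(\Lambda_Qx),\qquad f=\sum_Q\pm f_Q .$$
By Littlewood--Paley theory, $\|g\|_{p_2}+\|g\|_{H^1}\lesssim L^{1/2}$. Each cube of the grid is a union of periods of $\Phi(\Lambda_Q\cdot)$, and $\sum_Qu(W(x-x_Q))\lesssim1$. Hence $\|f\|_{p_1}\lesssim\|\Phi\|_{p_1}$ for all signs. Each $f_Q$ has its spectrum in an annulus of bounded ratio, so we also have $\|f\|_{H^1}\lesssim\sum\|f_Q\|_1\lesssim\|\Phi\|_1$.

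In view of the spectra,
$$T_{\sigma_\nu}(f_Q,g)(x)=L^{-1/2}\,u(W(x-x_Q))\,\Phi'(\Lambda_Qx)\,u(x)\sum_ke^{i\lambda_ke_1\cdot(x-x_Q)} .$$
On $Q$, the last sum has real part at least $L/2$. By Khintchine's inequality, for each $s>0$ some choice of signs gives
$$\|T_{\sigma_\nu}(f,g)\|_{L^s(Q_0)}\gtrsim L^{1/2}\|\Phi'\|_s .$$
For $s<p$, the left-hand side is controlled by the norm of $L^{p,\infty}$. We obtain three lower bounds for the weak type norms of $T_{\sigma_\nu}$:
\begin{itemize}
\item $cR^{n(\theta_1-1/2)}$, by taking $b_l=1$;
\item $cR^{n(1/2-1/s)}$ for any $1<s<p$, by taking $b_l=r_l$;
\item $c\,\nu^{-n}R^{n/2}$ from $H^1\times H^1$ into $L^{1/2,\infty}$, by taking $b_l=1$.
\end{itemize}
The first exceeds $C_\nu$ by a positive power of $R$ when $\theta_1>a$. The second does so when $\theta_3>a$ and $s$ is close to $p$. The third always does, since $a<1$.

\medskip\noindent $4-)$ \emph{Summation.} Let $\sigma$ be the sum over $\nu\ge1$ of the symbols $\nu^{-4}C_\nu^{-1}\sigma_\nu$, and of the analogous symbols built with $b$ in place of $a$ and with $\xi,\eta$ exchanged. We take the two kinds alternately. Each time we choose the least $k_0$ for which all the frequencies of the new piece exceed twice those of the previous ones.

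Then $\sigma\in\Mar$ and $4)$ holds. Since $p>1/2$, property $1)$ follows from (\ref{upper}). Only one piece acts on a given pair of test functions, so the lower bounds persist and give $3)$. Finally, if $N_\nu$ is the largest frequency used at step $\nu$, an induction gives $\log^*N_\nu\lesssim\nu$. As the lower bounds are powers of $R=2^\nu$, we get $2)$.
\end{proof}

\begin{rem}
Every $\theta$ lies in the closure of $P(\theta)$. So $1)$ and $2)$ show that the polygon of Theorem \ref{thm:polygon} cannot be enlarged, except possibly by boundary points. With $a=b=1/2$, properties $2)$ and $4)$ show the same for the triangle in Theorem \ref{thm:main}.
\end{rem}

\begin{rem}
The off-diagonal estimates of Proposition 4.7 in \cite{B} imply a bound into $L^{1/2}$ for the finite atomic norms. On smooth compactly supported functions with mean zero, these norms are equivalent to the norm of $H^1$ (see \cite{MSV}). By approximation, that bound would contradict $3)$. So these estimates do not follow from a strong continuity, nor even from an open set of strong continuities.
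\end{rem}

\subsection{A bounded multiplier with an unbounded maximal operator.}

The last example shows that the iterated logarithm in Corollary \ref{cor:conv} belongs to the problem. It also shows that the uniformity in $t$ cannot be dropped from Theorem \ref{thm:main}.

\begin{thm}\label{thm:tower}
There is $\sigma\in\Mar$, with $\sigma=\sigma_+$, such that $T_\sigma$ is bounded at every $\theta$ with $p>1$, while for all large $N$
$$\sup_{g\in\Sch_N,\ g\ne0}\frac{\|M_\sigma g\|_2}{\|g\|_2}\gtrsim(\log^*N)^{1/2}.$$
\end{thm}

\begin{proof}
$1-)$ \emph{The symbol.} Put $\lambda_k=2^{20k}$ and
$$n_0=1,\qquad m_i=2^{n_{i-1}^2},\qquad n_i=m_i+4^{m_i}n_{i-1}.$$
For each $h\ge1$ we build a tree of height $h$. A vertex $v$ of height $i$ carries an interval $I_v$ of $n_i$ positive integers, and the roots of the different trees carry consecutive intervals. If $i\ge1$, the first $m_i$ elements of $I_v$ form a set $K_v$. The remaining ones are cut into $4^{m_i}$ intervals, one for each child of $v$. The children are labelled by the sequences $(\epsilon_k)_{k\in K_v}$ of fourth roots of unity.

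Let $\beta$ be a leaf, with $I_\beta=\{j\}$ and with ancestors $\beta=v_0,v_1,\dots,v_h$. Put
$$\xi_\beta=\lambda_je_1,\qquad w_{\beta,i}=2^{-10}\lambda_{\min I_{v_i}}\quad(0\le i\le h).$$
Then
\begin{equation}\label{sep}
2^{10}w_{\beta,i}\le\lambda_k\le2^{-10}w_{\beta,i-1}\qquad\text{for }k\in K_{v_i}.
\end{equation}
Writing $\epsilon^{\beta,i}$ for the label of $v_{i-1}$, we define
$$\sigma(\xi,\eta):=\sum_\beta\sum_{i\ge1}\phi\Big(\frac{\xi-\xi_\beta}{w_{\beta,i-1}}\Big)\,m_i^{-1/2}\sum_{k\in K_{v_i}}\epsilon^{\beta,i}_k\,\omega(\eta/\lambda_k-e_1).$$
The terms have disjoint supports, contained in $\{|\eta|\le2^{-18}|\xi|\}$, so $\sigma=\sigma_+$. On the support of a term we have $|\xi|/w_{\beta,i-1}\lesssim2^{20n_{i-1}}$. Since $m_i^{-1/2}2^{20n_{i-1}|\alpha|}\le C_\alpha$, the symbol belongs to $\Mar$.

\medskip\noindent $2-)$ \emph{The bilinear operator is bounded.} Let $g_k=\omega(D/\lambda_k-e_1)g$ and $Sg=(\sum|g_k|^2)^{1/2}$. Put
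$$\gamma_{\beta,i}=m_i^{-1/2}\sum_{k\in K_{v_i}}\epsilon_k^{\beta,i}g_k,\qquad\Pi_{\beta,i}=\phi\Big(\frac{D-\xi_\beta}{w_{\beta,i}}\Big),\qquad D_{\beta,i}=\Pi_{\beta,i-1}-\Pi_{\beta,i},$$
and $f_\beta=\phi((D-\xi_\beta)/(4w_{\beta,0}))f$. For each $\beta$ we have $\sum_i|\gamma_{\beta,i}|^2\le(Sg)^2$, and
$$T_\sigma(f,g)=\sum_{\beta,i}\gamma_{\beta,i}\,D_{\beta,i}f+\sum_{\beta,i}\gamma_{\beta,i}\,\Pi_{\beta,i}f .$$
By (\ref{sep}), a term of the first sum has its spectrum in $\{|\xi-\xi_\beta|\le4w_{\beta,0}\}$. A term of the second sum has its spectrum in $\{2w_{\beta,i}\le|\xi-\xi_\beta|\le w_{\beta,i-1}\}$, where the symbol of $D_{\beta,i}$ equals $1$. Moreover $|\Pi_{\beta,i}f|\lesssim\HL f_\beta$. So for a test function $F$,
$$|\langle T_\sigma(f,g),F\rangle|\lesssim\int Sg\sum_\beta\Big[\Big(\sum_i|D_{\beta,i}f|^2\Big)^{1/2}|F_\beta|+\HL f_\beta\,\Big(\sum_i|D_{\beta,i}F|^2\Big)^{1/2}\Big].$$
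Apply the Hilbert-valued Mikhlin theorem to $(e^{-i\xi_\beta\cdot x}f_\beta)_\beta$, and then the Littlewood--Paley inequality. For $1<s<\infty$ this gives
$$\Big\|\Big(\sum_{\beta,i}|D_{\beta,i}f|^2\Big)^{1/2}\Big\|_s\lesssim\Big\|\Big(\sum_\beta|f_\beta|^2\Big)^{1/2}\Big\|_s\lesssim\|f\|_s .$$
The Cauchy--Schwarz inequality in $\beta$ and the Fefferman--Stein and H\"older inequalities now show that $\|T_\sigma\|_\theta<\infty$ when $p>1$.

\medskip\noindent $3-)$ \emph{The maximal operator is large.} Consider the tree of height $h$. We attach a set $E_v\subset Q_0$ to each of its vertices, starting with $Q_0$ at the root. Given $E_v$, cut it into cubes of side $2\pi/(32\lambda_{\max K_v})$. Give each cube to a child of $v$ whose label satisfies
$$\mathrm{Re}\,(\epsilon_ke^{i\lambda_kx_1})\ge1/2\qquad\text{on this cube, for all }k\in K_v .$$
Such a child exists, since each phase varies by at most $\pi/16$ on the cube. The sets $E_v$ of a given height form a partition of $Q_0$.

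For $v$ of height $i\ge1$, let $\rho=\lambda_{\min K_v}$ and $a_v=\rho^nu(\rho\,\cdot)*{\bf 1}_{E_v}$. This function is nonnegative and has its spectrum in $B(0,\rho/4)$. It satisfies $\|a_v\|_2^2\lesssim|E_v|$. It is at least $1$ on $E_v$, because $E_v$ is a union of cubes of side at least $2\pi/\rho$. Put
$$g:=\sum_{i=1}^h\ \sum_{v\text{ of height }i}m_i^{-1/2}\,a_v(x)\sum_{k\in K_v}e^{i\lambda_kx_1}.$$
The terms have disjoint spectra, so $\|g\|_2^2\lesssim h$. If $x\in E_\beta$ for a leaf $\beta$, then
$$\mathrm{Re}\ \sigma(\xi_\beta,D)g(x)=\sum_{i=1}^h\frac{a_{v_i}(x)}{m_i}\sum_{k\in K_{v_i}}\mathrm{Re}\,(\epsilon_k^{\beta,i}e^{i\lambda_kx_1})\ge\frac h2 .$$
Thus $M_\sigma g\ge h/2$ on $Q_0$, and $\|M_\sigma g\|_2\gtrsim h^{1/2}\|g\|_2$. Finally $g\in\Sch_{N_h}$ with $N_h=2\lambda_{n_1+\dots+n_h}$. The recursion for the $n_i$ gives $\log^*N_h\lesssim h$, which ends the proof.
\end{proof}

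\begin{thebibliography}{99}

\bibitem{AMRS} G. Auberson, G. Mahoux, S. M. Roy and V. Singh, Marginal distributions in $(2N)$-dimensional phase space and the quantum $(N+1)$ marginal theorem, arXiv:quant-ph/0402113.

\bibitem{B} F. Bernicot, Use of abstract Hardy spaces, real interpolation and applications to bilinear operators, arXiv:0809.4110.

\bibitem{Bu} D. L. Burkholder, Distribution function inequalities for martingales, \emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem{CT} A. P. Calder\'on and A. Torchinsky, Parabolic maximal functions associated with a distribution, II, \emph{Adv. Math.} 24 (1977), 101--171.

\bibitem{CGHS} M. Christ, L. Grafakos, P. Honz\'{\i}k and A. Seeger, Maximal functions associated with Fourier multipliers of Mikhlin--H\"ormander type, \emph{Math. Z.} 249 (2005), 223--240.

\bibitem{CM} R. Coifman and Y. Meyer, Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires, \emph{Ann. Inst. Fourier} 28 (1978), 177--202.

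\bibitem{F} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{GR} J. Garc\'{\i}a-Cuerva and J. L. Rubio de Francia, \emph{Weighted norm inequalities and related topics}, North-Holland, 1985.

\bibitem{GHS} L. Grafakos, P. Honz\'{\i}k and A. Seeger, On maximal functions for Mikhlin--H\"ormander multipliers, \emph{Adv. Math.} 204 (2006), 363--378.

\bibitem{GK} L. Grafakos and N. Kalton, The Marcinkiewicz multiplier condition for bilinear operators, \emph{Studia Math.} 146 (2001), 115--156.

\bibitem{GLLZ} L. Grafakos, L. Liu, S. Lu and F. Zhao, The multilinear Marcinkiewicz interpolation theorem revisited: the behavior of the constant, \emph{J. Funct. Anal.} 262 (2012), 2289--2313.

\bibitem{GT} L. Grafakos and R. Torres, Multilinear Calder\'on--Zygmund theory, \emph{Adv. Math.} 165 (2002), 124--164.

\bibitem{KS} C. Kenig and E. M. Stein, Multilinear estimates and fractional integration, \emph{Math. Res. Lett.} 6 (1999), 1--15.

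\bibitem{Le} A. Lerner, On pointwise estimates involving sparse operators, \emph{New York J. Math.} 22 (2016), 341--349.

\bibitem{MSV} S. Meda, P. Sj\"ogren and M. Vallarino, On the $H^1$--$L^1$ boundedness of operators, \emph{Proc. Amer. Math. Soc.} 136 (2008), 2921--2931.

\bibitem{RS} S. M. Roy and V. Singh, Maximally realistic causal quantum mechanics, \emph{Phys. Lett. A} 255 (1999), 201--208.

\bibitem{St} E. M. Stein, On limits of sequences of operators, \emph{Ann. of Math.} 74 (1961), 140--170.

\bibitem{Tr} H. Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
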